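\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Ka}{\mathbf{K}}
\newcommand{\intK}{\operatorname{int}(\mathbf{K})}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\hX}{\widehat{\mathsf{X}}}
\newcommand{\bN}{\overline{\mathsf{N}}}
\newcommand{\bY}{\overline{\mathsf{Y}}}
\newcommand{\up}{\mathsf{e}_h}
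\newcommand{\e}{\mathrm{e}}
\newcommand{\df}{\triangleq}
\newcommand{\Step}[2]{\par\smallskip\noindent
  $\blacktriangleright$ \textsc{Step} #1: #2.\ }

\title{Self-Attractive Random Walks at Critical Drifts:\\
A Differential Inequality for the Mass Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ioffe and Velenik proved that, in dimensions $d\geq2$, a self-attractive random
walk pulled by a critical drift has a non-zero velocity and obeys a LLN and a
CLT, so that its phase transition is of first order. We give a short,
self-contained proof of their theorem which involves no coarse-graining. The
generating function of irreducible bridges satisfies an inequality
$F'\leq C(1+F^2)$, and the mass gap follows by integration. The argument is the
same for critical and super-critical drifts, and it applies to every
non-decreasing potential that is positive at $1$.
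\end{abstract}

\section{Introduction and results}

\subsection{Pulled random walks in monotone potentials}
A \emph{path} is a nearest-neighbor sequence
$\gamma=(\gamma(0),\dots,\gamma(n))$ in $\Zd$, with $n\geq0$ and $\gamma(0)=0$.
Sub-paths are identified with their translates starting at the origin. We attach
to $\gamma$ its

\smallskip\noindent
\emph{Length} $\sfT(\gamma)\df n$, \emph{displacement}
$\sfX(\gamma)\df\gamma(n)$ and \emph{random walk weight}
$\sfp(\gamma)\df(2d)^{-n}$.

\noindent
\emph{Local times} $\ell_\gamma[x]\df\#\{0\leq k\leq n:\gamma(k)=x\}$ and
\emph{range} $\sfR(\gamma)\df\#\{x:\ell_\gamma[x]>0\}$.

\noindent
\emph{Potential} $\Phi(\gamma)\df\sum_x\phi(\ell_\gamma[x])$.

\smallskip\noindent
Our only hypothesis on the real-valued function $\phi$ is

\smallskip\noindent
{\bf (M)} $\quad 0=\phi(0)<\phi(1)\leq\phi(2)\leq\cdots$.

\smallskip\noindent
The self-attractive potentials of \cite{IV12} are those which, in addition, are
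sub-additive and sub-linear. For a drift $h\in\Rd$ and for $\lambda\geq0$, set
\[
a_{h,\lambda}(\gamma)\df
\e^{-\Phi(\gamma)+h\cdot\sfX(\gamma)-\lambda\sfT(\gamma)}\,\sfp(\gamma).
\]
The polymer measure $\bbA^n_h$ is the probability measure on paths of length $n$
which is proportional to $a_{h,\lambda}$. It does not depend on $\lambda$. We
use the same symbol for expectations.

Drifts are classified by means of the two-point function
$A(x)\df\sum_{\sfX(\gamma)=x}a_{0,0}(\gamma)$. Let
\begin{equation}\label{eq:K}
\xi(x)\df-\limsup_{k\to\infty}\frac1k\log A(kx),\qquad
\Ka\df\{h\in\Rd: h\cdot x\leq\xi(x)\text{ for all }x\in\Zd\}.
\end{equation}
For self-attractive potentials, $\xi$ is the restriction to $\Zd$ of a norm, the
inverse correlation length, and $\Ka$ is the convex body considered in
\cite{IV12}. A drift is \emph{critical} if $h\in\partial\Ka$ and
\emph{super-critical} if $h\notin\Ka$.

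\begin{bigthm}\label{thm:A}
Let $d\geq2$ and let $\phi$ satisfy {\rm(M)}. For every $h\notin\intK$, and in
particular for every critical drift, there are a vector $v(h)\neq0$ and a
positive definite matrix $\Sigma(h)$ such that
\begin{gather}
\lim_{n\to\infty}\bbA^n_h\Bigl(\frac{\sfX}{n}\Bigr)=v(h),\label{eq:velocity}\\
\sum_{n\geq1}\bbA^n_h\Bigl(\Bigl|\frac{\sfX}{n}-v(h)\Bigr|>n^{-1/5}\Bigr)<\infty,
\label{eq:LLN}\\
\frac{\sfX-nv(h)}{\sqrt n}\Rightarrow\mathcal N(0,\Sigma(h))
\quad\text{under }\bbA^n_h.\label{eq:CLT}
\end{gather}
The function $v$ is continuous on $\partial\Ka\cup\Ka^c$, and $|v|$ attains a
strictly positive minimum on $\partial\Ka$.
\end{bigthm}

For self-attractive potentials this is the main result, Theorem~A, of Ioffe and
Velenik \cite{IV12}. In that setting the velocity vanishes on $\intK$
\cite{Zerner,Flury07}, so the transition is of first order. Kosygina and
Mountford \cite{KM} independently bounded the mean crossing time of annealed
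walks in a random potential by a multiple of the distance, and they also treated
$d=1$.

The difficulty lies in proving a \emph{mass gap}, that is, exponential tails for
the irreducible pieces of a renewal decomposition. For self-avoiding walks, the
decomposition goes back to Kesten \cite{Kesten} and the gap to Chayes and Chayes
\cite{CC}. The super-critical regime of annealed walks was handled in
\cite{Flury08,IV08,Zygouras}; see also the lecture notes \cite{Ioffe}. At
critical drifts, \cite{IV12} obtains the gap from a coarse-graining into trunks,
hairs and dirty boxes, followed by a surcharge inequality, a count of cone
points and a path surgery. Recent renewal constructions for percolation models
proceed by exploration \cite{DM}, coarse-graining \cite{AK} or iterated
resampling \cite{FH}.

Here the gap comes from splitting an irreducible path once. Levels are measured
in the direction of $h$. Erasing the portion between the first and the last
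passage through a level leaves two disjoint paths, both of which are almost
irreducible. The number of levels at which this is cheap is proportional to the
range. Hence the generating function $F$ of the range of irreducible bridges
obeys $F'\leq C(1+F^2)$, and it cannot blow up near a point where $F\leq1$. All
the estimates are locally uniform in $h$, which gives the continuity of $v$
without any appeal to the super-critical theory.

Several ingredients are borrowed. Using a quadratic differential inequality to
locate a blow-up is modeled on the bound $\chi'\leq C\chi^2$ of Aizenman and
Newman \cite{AN} for the percolation susceptibility; we have not seen it applied
to irreducible pieces. Cheap levels are selected by the covering argument behind
the one-dimensional Hardy--Littlewood inequality. From \cite{IV12} we take the
idea that, for $d\geq2$, a random walk which travels far with only a linear
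range is exponentially unlikely (Lemma~3 there), as well as the confinement
argument which converts spatial tails into temporal ones. Both are proved below.
We do not revisit the additional Theorems~B and~C of \cite{IV12}, which concern
the curvature of $\partial\Ka$ and crossing random walks.

\subsection{Structure of the paper}
The differential inequality and the mass gap occupy Section~\ref{sec:gap}.
Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proof}, and
Appendix~\ref{app} supplies two bounds on the range of the simple random walk.
Besides textbook inequalities, we quote only the classical CLT, the discrete
renewal theorem and the bound $O(1/k)$ on the return probability of the simple
random walk at time $k$.

\subsection{Notation}
The Euclidean norm is $|\cdot|$, and $|J|$ is the length of an interval $J$. An
arbitrary number $B>0$ is fixed throughout, and we work with drifts satisfying
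$\|h\|_\infty\leq B$. In Sections~\ref{sec:gap} and~\ref{sec:proof},
\emph{constants depend only on $d$, $\phi$ and $B$}. We write $f\lesssim g$ if
$f\leq Cg$ for such a constant $C$. For a weight $w$ and a set of paths
$\mathcal S$, we put $w(\mathcal S)\df\sum_{\gamma\in\mathcal S}w(\gamma)$.

\subsection{Elementary properties of the set $\Ka$}
Every path satisfies $\|\sfX\|_1\leq\sfR-1$ and, by (M),
$\Phi\geq\phi(1)\sfR$. Thus
\begin{equation}\label{eq:apriori}
a_{h,\lambda}\leq\e^{h\cdot\sfX-\phi(1)\sfR}\,\sfp
\leq\e^{(\|h\|_\infty-\phi(1))\sfR}\,\sfp .
\end{equation}
If $\sum_\gamma a_{g,0}(\gamma)$ is finite, then $\e^{kg\cdot x}A(kx)$ is
bounded in $k$ for each $x\in\Zd$. By \eqref{eq:K},
\begin{equation}\label{eq:inK}
\sum_\gamma a_{g,0}(\gamma)<\infty\ \Longrightarrow\ g\in\Ka .
\end{equation}
Since $\sum_\gamma\e^{-\epsilon\sfR}\sfp<\infty$ for all $\epsilon>0$, see
\eqref{eq:summable}, the last two displays show that $0\in\intK$. Straight paths
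give $\xi(x)\leq\phi(1)+\log(2d)$ for unit lattice vectors $x$, so the closed
set $\Ka$ is compact. Nothing else about $\xi$ or $\Ka$ will be needed.

\section{The Mass Gap}\label{sec:gap}
In this section $0<\|h\|_\infty\leq B$ and $0\leq\lambda\leq B+1$.

\subsection{Irreducible paths}
The \emph{height} of a site $x$ is $H(x)\df h\cdot x/\|h\|_\infty$. A lattice
step changes the height by at most $1$. Fix a unit lattice vector $\up$ with
$H(\up)=1$.

Given a path $\gamma$, write $H_k\df H(\gamma(k))$. A time $k$ is \emph{high} if
$H_l\leq H_k$ for all $l\leq k$, and \emph{low} if $H_l\geq H_k$ for all
$l\geq k$. The step from time $k$ to time $k+1$ is a \emph{cut} if it equals
$\up$, the time $k$ is high and the time $k+1$ is low. A path without cuts is
\emph{irreducible}. We use four families:

\smallskip\noindent
$\vartriangleright$ $\calT_{00}$ is the set of all irreducible paths.

\noindent
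$\vartriangleright$ $\calT_{10}$ is the set of irreducible paths which start at
their minimal height.

\noindent
$\vartriangleright$ $\calT_{01}$ is the set of irreducible paths which end at
their maximal height.

\noindent
$\vartriangleright$ $\calT_{11}\df\calT_{10}\cap\calT_{01}$ is the set of
\emph{irreducible bridges}. It contains the one-point path.

\smallskip\noindent
Let $\alpha\amalg\beta$ be the path which follows $\alpha$, makes one step
$\up$, and then follows $\beta$. To account for the joining step, define
\[
\sfN\df\sfT+1,\qquad \hX\df\sfX+\up,\qquad
w=w_\lambda\df\e^{-\Phi+h\cdot\hX-\lambda\sfN}(2d)^{-\sfN}.
\]
Both $\sfN$ and $\hX$ are additive under $\amalg$. Moreover,
$w=q\,a_{h,\lambda}$, where the factor $q\df\e^{\|h\|_\infty-\lambda}/(2d)$
satisfies $1\lesssim q\lesssim1$. By \eqref{eq:apriori} and \eqref{eq:summable},
\begin{equation}\label{eq:start}
\sum_\gamma w(\gamma)\,\e^{-B\sfR(\gamma)}\lesssim1 .
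\end{equation}

\begin{lemma}\label{lem:decomp}
The paths which are not irreducible are exactly the concatenations
\[
\gamma=\alpha\amalg\gamma_1\amalg\dots\amalg\gamma_k\amalg\beta,\qquad
k\geq0,\quad \alpha\in\calT_{01},\quad \gamma_1,\dots,\gamma_k\in\calT_{11},
\quad\beta\in\calT_{10}.
\]
This representation is unique, and
$w(\gamma)=w(\alpha)w(\gamma_1)\cdots w(\gamma_k)w(\beta)$.
\end{lemma}

\begin{proof}
Let $\zeta$ end at its maximal height and let $\zeta'$ start at its minimal
height. In $\zeta\amalg\zeta'$, the second part lies strictly above the first.
The two parts are therefore disjoint, so $w(\zeta\amalg\zeta')=w(\zeta)w(\zeta')$.
For the same reason, the cuts of $\zeta\amalg\zeta'$ are the joining step, the
cuts of $\zeta$ and the cuts of $\zeta'$. Conversely, removing a cut from a path
leaves such a pair $\zeta,\zeta'$. The lemma follows by induction on the number
of cuts.
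\end{proof}

\subsection{A differential inequality}
For $i,j\in\{0,1\}$ and a cutoff $n\geq0$, consider the finite sums
\[
F_{ij}(s)\df\sum_{\gamma\in\calT_{ij}:\ \sfT(\gamma)\leq n}
w(\gamma)\,\e^{s\sfR(\gamma)},\qquad s\in\mathbb R .
\]

\begin{proposition}\label{prop:ODE}
There are constants $s_0>0$ and $C_0>0$ with the following property. If
$w(\calT_{11})\leq1$, then, for all $i,j,n$ and all $s\leq s_0$,
\begin{equation}\label{eq:ODE}
F_{ij}'(s)\leq C_0\bigl(1+F_{i1}(s)F_{1j}(s)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We have to bound the sum of $\sfR\,w\,\e^{s\sfR}$ over the paths of $\calT_{ij}$
of length at most $n$. Set $\delta\df\phi(1)/(2B)$ and $M\df4/\delta$. Call a
path \emph{flat} if $H(\sfX)\leq\delta\sfR$, and \emph{steep} otherwise. The
constant $s_0\in(0,\phi(1)/4]$ will be chosen in the last step.

\Step{1}{Flat paths}
A flat path has $h\cdot\sfX\leq\phi(1)\sfR/2$. By \eqref{eq:apriori}, it
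satisfies $\sfR\,w\,\e^{s\sfR}\lesssim\sfR\,\e^{-\phi(1)\sfR/4}\sfp$. In view of
\eqref{eq:summable}, the total contribution of flat paths is $\lesssim1$.

\Step{2}{Splitting a steep path at a level}
Let $\gamma\in\calT_{ij}$ be steep and let $m\in[0,H(\sfX(\gamma)))$ be a real
number. Define
\[
\sigma\df\text{the last high time with }H_\sigma\leq m,\qquad
\tau\df\text{the first low time with }H_\tau>m .
\]
These exist because the initial time is high and the final time is low. All
heights up to time $\sigma$ are at most $m$, and all heights from time $\tau$ on
exceed $m$. In particular $\sigma<\tau$. Furthermore,
\begin{equation}\label{eq:near}
m-1<H_\sigma\leq m<H_\tau\leq m+1 .
\end{equation}
Indeed, the maximal height before the first passage above $m$ belongs to
$(m-1,m]$. It is attained at a high time, so it does not exceed $H_\sigma$.
Similarly, the minimal height after the last visit to $\{H\leq m\}$ belongs to
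$(m,m+1]$. It is attained at a low time, so it is at least $H_\tau$.

The times $\sigma$ and $\tau$ split $\gamma$ into
\[
\alpha\df\gamma[0,\sigma],\qquad\eta\df\gamma[\sigma,\tau],\qquad
\beta\df\gamma[\tau,\sfT(\gamma)].
\]
As $\alpha$ and $\beta$ are disjoint, (M) gives
$\Phi(\gamma)\geq\Phi(\alpha)+\Phi(\beta)$. By \eqref{eq:near},
$h\cdot\sfX(\eta)\leq2B$. Since $\lambda\geq0$, we obtain
\begin{equation}\label{eq:split}
w(\gamma)\lesssim w(\alpha)\,\sfp(\eta)\,w(\beta).
\end{equation}

\Step{3}{Many splittings are good}
Let $J_m$ be the smallest closed interval containing $H_\sigma,\dots,H_\tau$. It
contains $m$, and its length $\sfD(\eta)\df|J_m|$ depends only on $\eta$. For an
interval $J$, let $\nu(J)$ be the number of distinct sites of the \emph{whole}
path $\gamma$ whose heights lie in $J$. Call the level $m$, and the
corresponding splitting, \emph{good} if
\begin{equation}\label{eq:good}
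\nu(J_m)\leq M\,\sfD(\eta).
\end{equation}
The remaining levels are covered by their own intervals $J_m$. There are
finitely many of these, and each satisfies $|J|<\nu(J)/M$. Take a minimal
subfamily with the same union. No point belongs to three of its members, because
among three intervals with a common point, one is covered by the other two.
Hence the levels which are not good have Lebesgue measure at most
$2\sfR(\gamma)/M=\delta\sfR(\gamma)/2$.

Since $\gamma$ is steep, the good levels have measure at least
$\delta\sfR(\gamma)/2$. By \eqref{eq:near}, the levels producing a given pair
$(\sigma,\tau)$ have measure at most $1$. Therefore,
\begin{equation}\label{eq:many}
\gamma\text{ has at least }\delta\sfR(\gamma)/2\text{ distinct good splittings.}
\end{equation}

\Step{4}{Restoring irreducibility}
Consider a good splitting and abbreviate $\sfD=\sfD(\eta)$. The path $\alpha$
ends at its maximal height and, if $i=1$, starts at its minimal height. The
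symmetric statement holds for $\beta$. By Lemma~\ref{lem:decomp},
\[
\alpha=\alpha_0\amalg\alpha_1\amalg\dots\amalg\alpha_k,\qquad
\beta=\beta_l\amalg\dots\amalg\beta_1\amalg\beta_0,
\]
where $k,l\geq0$, $\alpha_0\in\calT_{i1}$, $\beta_0\in\calT_{1j}$, and all the
other pieces belong to $\calT_{11}$.

We claim that these other pieces, as parts of $\gamma$, have all their heights
in $J_m$. Suppose that $k\geq1$. The step which follows $\alpha_0$ is a cut of
$\alpha$, but it is not a cut of the irreducible path $\gamma$. So $\gamma$
later descends strictly below the starting point of $\alpha_1$. This can happen
neither along $\alpha$ nor along $\beta$, hence it happens along $\eta$. The
heights of $\alpha_1,\dots,\alpha_k$ thus lie between $\min J_m$ and $H_\sigma$.
In the same way, if $l\geq1$, then $\eta$ rises strictly above the endpoint of
$\beta_1$, and the heights of $\beta_l,\dots,\beta_1$ lie between $H_\tau$ and
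$\max J_m$. This proves the claim.

Each joining step gains one unit of height, and a bridge loses none. The claim
therefore gives
\begin{equation}\label{eq:kl}
k,l\leq\sfD+1 .
\end{equation}
It also shows that every site of $\gamma$ outside the disjoint paths $\alpha_0$
and $\beta_0$ is counted by $\nu(J_m)$. So is every site of $\eta$. By
\eqref{eq:good},
\begin{equation}\label{eq:ranges}
0\leq\sfR(\gamma)-\sfR(\alpha_0)-\sfR(\beta_0)\leq M\sfD
\qquad\text{and}\qquad\sfR(\eta)\leq M\sfD .
\end{equation}
Together with \eqref{eq:split} this yields, for all $s\leq s_0$ of either sign,
\begin{equation}\label{eq:product}
w(\gamma)\e^{s\sfR(\gamma)}\lesssim
w(\alpha_0)\e^{s\sfR(\alpha_0)}\cdot w(\beta_0)\e^{s\sfR(\beta_0)}\cdot
\sfp(\eta)\e^{s_0M\sfD}\prod_{r=1}^kw(\alpha_r)\prod_{r=1}^lw(\beta_r).
\end{equation}

\Step{5}{Summation}
By \eqref{eq:many}, steep paths contribute to $F'_{ij}(s)$ at most $2/\delta$
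times the sum of $w(\gamma)\e^{s\sfR(\gamma)}$ over all pairs consisting of a
steep path and one of its good splittings. Such a pair is determined by $\eta$
and the two lists $(\alpha_0,\dots,\alpha_k)$ and $(\beta_0,\dots,\beta_l)$. We
may thus sum the right-hand side of \eqref{eq:product} over these data. The sums
over $\alpha_0$ and $\beta_0$ are bounded by $F_{i1}(s)$ and $F_{1j}(s)$.
Because $w(\calT_{11})\leq1$, the bound \eqref{eq:kl} shows that each of the two
products sums to at most $\sfD+2$. Steep paths therefore contribute
\[
\lesssim F_{i1}(s)F_{1j}(s)
\sum_{\eta:\ \sfR(\eta)\leq M\sfD(\eta)}
\sfp(\eta)\,(\sfD(\eta)+2)^2\,\e^{s_0M\sfD(\eta)} .
\]
Whatever $h$ is, $\sfD(\eta)\leq2d\rho(\eta)$, where
$\rho(\eta)\df\max_k\|\eta(k)\|_\infty$. By \eqref{eq:thin}, applied with $2dM$
in place of $M$, there is a constant $c>0$ for which
$\sum_{\sfR\leq2dM\rho}\sfp\,\e^{c\rho}$ is finite. If we choose
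$s_0\leq c/(4dM)$, then the last sum over $\eta$ is $\lesssim1$.
\end{proof}

\subsection{Tails of irreducible paths}

\begin{theorem}\label{thm:gap}
There is a constant $\kappa>0$ such that $w(\calT_{11})\leq1$ implies
\begin{equation}\label{eq:gap}
\sum_{\gamma\in\calT_{00}}w(\gamma)\,\e^{\kappa\sfR(\gamma)}\lesssim1
\qquad\text{and}\qquad
\sum_{\gamma\in\calT_{00}}w(\gamma)\,\sfN(\gamma)^4\lesssim1 .
\end{equation}
\end{theorem}

\begin{proof}
For $i=j=1$, inequality \eqref{eq:ODE} reads $(\arctan F_{11})'\leq C_0$. Put
$\kappa\df\min\{s_0,\pi/(12C_0)\}$. Since $F_{11}(0)\leq1$ and $F_{11}$ is
increasing, $F_{11}\leq\tan(\pi/3)<2$ on $(-\infty,\kappa]$. On this interval,
$F_{01}$ and $F_{10}$ then satisfy the linear inequality $F'\leq C_0(1+2F)$. At
$s=-B$, all four functions are $\lesssim1$ by \eqref{eq:start}. Gr\"onwall's
lemma gives $F_{01},F_{10}\lesssim1$ on $[-B,\kappa]$. Integrating
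$F_{00}'\leq C_0(1+F_{01}F_{10})$, we get $F_{00}(\kappa)\lesssim1$. This bound
does not depend on the cutoff, and the first claim follows.

Next, sort the irreducible paths of length $t\geq1$ according to whether or not
$\sfR>t^{1/4}$. Apply the first claim in the former case, and \eqref{eq:apriori}
and \eqref{eq:confine} in the latter:
\[
\sum_{\gamma\in\calT_{00}:\ \sfT(\gamma)=t}w(\gamma)
\lesssim\e^{-\kappa t^{1/4}}+\e^{Bt^{1/4}-ct^{1/2}} .
\]
The second claim follows on multiplying by $(t+1)^4$ and summing.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}
From now on $h\notin\intK$ and $\|h\|_\infty\leq B$. In particular $h\neq0$.

\subsection{The effective random walk}

\begin{lemma}\label{lem:one}
There exists $\lambda\in[0,B+1]$ such that $w_\lambda(\calT_{11})=1$.
\end{lemma}

\begin{proof}
Since $w_{B+1}\leq\e^{-\sfN}\sfp$, we have
$w_{B+1}(\calT_{11})\leq\sum_{k\geq1}\e^{-k}<1$. By monotone convergence, there
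is a smallest $\lambda\in[0,B+1]$ with $w_\lambda(\calT_{11})\leq1$, and
Theorem~\ref{thm:gap} applies to it. Suppose that $w_\lambda(\calT_{11})<1$.

Assume first that $\lambda>0$. With $t\df B/(B+\kappa)<1$,
\[
w_{t\lambda}=\bigl(w_\lambda\e^{\kappa\sfR}\bigr)^t\bigl(w_0\e^{-B\sfR}\bigr)^{1-t}
\leq w_\lambda\e^{\kappa\sfR}+w_0\e^{-B\sfR}.
\]
This is summable over $\calT_{11}$ by \eqref{eq:gap} and \eqref{eq:start}. By
dominated convergence, $w_{\lambda'}(\calT_{11})<1$ for some
$\lambda'\in(t\lambda,\lambda)$, which contradicts the minimality of $\lambda$.

Assume now that $\lambda=0$. Keep the cuts defined by $h$ and, for
$|g-h|\leq\kappa$, consider the weights $\tilde w\df w_0\,\e^{(g-h)\cdot\hX}$.
They are proportional to $a_{g,0}$, and they factorize as in
Lemma~\ref{lem:decomp}. Since $|\hX|\leq\sfR$, they are dominated by
$w_0\e^{\kappa\sfR}$. Hence $\tilde w(\calT_{00})<\infty$, and
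$\tilde w(\calT_{11})<1$ for all $g$ close enough to $h$. For those $g$,
\[
\sum_\gamma\tilde w(\gamma)=\tilde w(\calT_{00})
+\frac{\tilde w(\calT_{01})\,\tilde w(\calT_{10})}{1-\tilde w(\calT_{11})}<\infty .
\]
By \eqref{eq:inK}, a neighborhood of $h$ lies in $\Ka$. This contradicts
$h\notin\intK$.
\end{proof}

Fix this $\lambda$; it will not matter whether it vanishes. The restriction of
$w$ to $\calT_{11}$ is a probability measure $\bbP$, and
$\bbE\,\sfN^4\lesssim1$ by \eqref{eq:gap}. Define
\[
v=v(h)\df\frac{\bbE\,\hX}{\bbE\,\sfN},\qquad
\sfY\df\hX-\sfN v,\qquad
\Sigma=\Sigma(h)\df\frac{\operatorname{Cov}(\sfY)}{\bbE\,\sfN}.
\]
The function $\sfY$ is defined on all paths, is additive under $\amalg$, and is
centered under $\bbP$. From $|\hX|\leq\sfN$ we get $|v|\leq1$ and
$|\sfY|\leq2\sfN$. On paths of length $n$,
\begin{equation}\label{eq:XY}
|\sfY-(\sfX-nv)|=|\up-v|\leq2 .
\end{equation}

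Since $H(\hX)\geq1$ on $\calT_{11}$, we have $v\neq0$. To see that $\Sigma$ is
positive definite, suppose that $\theta\cdot\Sigma\theta=0$. All paths have
positive weight, so $\theta\cdot\sfY$ vanishes on $\calT_{11}$. For any unit
lattice vector $x$, the path with steps $\up,x,\up$ starts at its minimal height
and ends at its maximal height. Its irreducible pieces thus belong to
$\calT_{11}$, and $\theta\cdot(3\up+x-4v)=0$. Comparing $x$ with $-x$ gives
$\theta\cdot x=0$. Hence $\theta=0$.

\subsection{Partition functions}
Let $(\bN_k,\bY_k)_{k\geq0}$ be the random walk which starts at zero and whose
increments have the law of $(\sfN,\sfY)$ under $\bbP$. For $n\in\mathbb Z$, set
$u_n\df\bbP(\bN_k=n\text{ for some }k\geq0)$. For a function $G$ on $\Rd$, let
\[
Z_n[G]\df\sum_{\sfT(\gamma)=n}w(\gamma)G(\sfY(\gamma)),
\qquad\text{so that}\qquad
\bbA^n_h\bigl(G(\sfY)\bigr)=\frac{Z_n[G]}{Z_n[1]} .
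\]
By Lemma~\ref{lem:decomp},
\begin{multline}\label{eq:renewal}
Z_n[G]=\sum_{\substack{\gamma\in\calT_{00}\\ \sfT(\gamma)=n}}
w(\gamma)G(\sfY(\gamma))
+\sum_{\substack{\alpha\in\calT_{01}\\ \beta\in\calT_{10}}}w(\alpha)w(\beta)\\
\times\sum_{k\geq0}\bbE\Bigl[G\bigl(\sfY(\alpha)+\bY_k+\sfY(\beta)\bigr);\
\bN_k=n+1-\sfN(\alpha)-\sfN(\beta)\Bigr].
\end{multline}
Since $\sfN\geq1$, the events in the inner sum are disjoint, and they are empty
for $k>n$.

We also need a lower bound which is uniform in $h$ and $n$:
\begin{equation}\label{eq:lower}
Z_n[1]\geq u_{n+1}\gtrsim1 .
\end{equation}
The first inequality comes from keeping only concatenations of irreducible
bridges. For the second, use $\bbE\,\sfN^4\lesssim1$ to pick a constant $j_0$
with $\sum_{j\geq j_0}\bbP(\sfN>j)\leq1/2$. Decomposing according to the last
renewal in $[0,n]$ gives $\sum_{j=0}^nu_{n-j}\bbP(\sfN>j)=1$. So
$u_{n-j}\geq1/(2j_0)$ for some $0\leq j<j_0$. Finally,
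$u_n\geq u_{n-j}\bbP(\sfN=1)^j$ and $\bbP(\sfN=1)=q\e^{-\phi(1)}\gtrsim1$.

\subsection{Limiting velocity and law of large numbers}
The increments of $\bY$ are centered and their fourth moment is $\lesssim1$. By
Doob's inequality,
$\bbE\max_{k\leq n}|\bY_k|^4\lesssim\bbE|\bY_n|^4\lesssim n^2$ for $n\geq1$. For
$G(y)=|y|^4$, the inner sum in \eqref{eq:renewal} is therefore
$\lesssim\sfN(\alpha)^4+n^2+\sfN(\beta)^4$. By \eqref{eq:gap},
$Z_n[G]\lesssim n^2$. With \eqref{eq:lower} and \eqref{eq:XY}, this gives
\begin{equation}\label{eq:fourth}
\bbA^n_h\Bigl(\Bigl|\frac{\sfX}{n}-v(h)\Bigr|^4\Bigr)\lesssim\frac1{n^2}.
\end{equation}
This implies \eqref{eq:velocity}. By Markov's inequality, the terms of the
series in \eqref{eq:LLN} are $\lesssim n^{-6/5}$, so the series converges.

\subsection{Central limit theorem}
The renewal theorem \cite{EFP} states that $u_n\to1/\bbE\,\sfN$ whenever the
positive integer variable $\sfN$ is aperiodic and has a finite mean. It applies
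here because $\bbP(\sfN=1)>0$. We claim that, for fixed $\theta\in\Rd$ and
$j\in\mathbb Z$,
\begin{equation}\label{eq:Un}
U_n\df\sum_{k\geq0}\bbE\bigl[\e^{\mathrm i\theta\cdot\bY_k/\sqrt n};\
\bN_k=n-j\bigr]\ \longrightarrow\
\frac{\e^{-\theta\cdot\Sigma\theta/2}}{\bbE\,\sfN}.
\end{equation}
Following Anscombe \cite{Anscombe}, we replace the random number of pieces by a
deterministic one. Let
\[
k_n\df\bigl\lfloor(n-n^{2/3})/\bbE\,\sfN\bigr\rfloor,\qquad
\Delta_n\df n-j-\bN_{k_n}.
\]
By the inequalities of Chebyshev and Kolmogorov, with probability tending to
one,
\[
\tfrac12n^{2/3}\leq\Delta_n\leq2n^{2/3}\qquad\text{and}\qquad
\max_{0\leq l\leq2n^{2/3}}|\bY_{k_n+l}-\bY_{k_n}|\leq n^{2/5}.
\]
On this event, an index $k$ with $\bN_k=n-j$ must lie in $[k_n,k_n+2n^{2/3}]$,
and so $|\bY_k-\bY_{k_n}|\leq n^{2/5}$. Consequently,
\[
U_n=\bbE\bigl[\e^{\mathrm i\theta\cdot\bY_{k_n}/\sqrt n};\
\bN_k=n-j\text{ for some }k\geq k_n\bigr]+o(1)
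=\bbE\bigl[\e^{\mathrm i\theta\cdot\bY_{k_n}/\sqrt n}\,u_{\Delta_n}\bigr]+o(1),
\]
where the second equality is the Markov property at time $k_n$. The bounded
variable $u_{\Delta_n}$ tends to $1/\bbE\,\sfN$ in probability, and
$\bY_{k_n}/\sqrt n\Rightarrow\mathcal N(0,\Sigma)$ by the classical CLT. This
proves \eqref{eq:Un}.

Now take $G_n(y)=\e^{\mathrm i\theta\cdot y/\sqrt n}$ in \eqref{eq:renewal}. The
first term tends to zero, since $w(\calT_{00})<\infty$. The inner sum has
modulus at most $1$ and, for fixed $\alpha$ and $\beta$, it converges to the
limit in \eqref{eq:Un}. By dominated convergence,
\[
\lim_{n\to\infty}Z_n[G_n]
=\frac{w(\calT_{01})\,w(\calT_{10})}{\bbE\,\sfN}\,
\e^{-\theta\cdot\Sigma\theta/2}.
\]
Dividing by the same relation at $\theta=0$ and using \eqref{eq:XY}, we obtain
\eqref{eq:CLT}.

\subsection{Continuity of the velocity and order of the transition}
For each $n$, the map $h\mapsto\bbA^n_h(\sfX/n)$ is a ratio of finite sums of
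exponentials, hence continuous. By \eqref{eq:fourth}, these maps converge to $v$
uniformly on $\{h\notin\intK:\|h\|_\infty\leq B\}$. As $B$ is arbitrary, $v$ is
continuous on $\partial\Ka\cup\Ka^c$. It does not vanish there, so $|v|$ has a
positive minimum on the compact set $\partial\Ka$. The proof of
Theorem~\ref{thm:A} is complete.\qed

\appendix
\section{Two estimates on the range of the simple random walk}\label{app}
Let $(S_k)$ be the simple random walk on $\Zd$ started at $0$, let $P$ be its
law, and put $R_n\df\#\{S_0,\dots,S_n\}$. Recall that
$\rho(\eta)=\max_k\|\eta(k)\|_\infty$. Constants in this appendix depend only on
$d$ and, in the second part, on $M$. The second part is false for $d=1$.

\begin{proposition}
Let $d\geq2$.
\begin{enumerate}
\item There is $c>0$ such that, for all $n\geq0$ and $r\geq1$,
\begin{equation}\label{eq:confine}
P(R_n\leq r)\leq2\e^{-cn/r^2}.
\end{equation}
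Consequently, for all $r\geq1$ and $\epsilon>0$,
\begin{equation}\label{eq:summable}
\sum_{\gamma:\ \sfR(\gamma)\leq r}\sfp(\gamma)=\sum_{n\geq0}P(R_n\leq r)
\lesssim r^2\qquad\text{and}\qquad
\sum_\gamma\e^{-\epsilon\sfR(\gamma)}\sfp(\gamma)<\infty .
\end{equation}
\item For every $M>0$ there is $c>0$ such that
\begin{equation}\label{eq:thin}
\sum_{\eta:\ \sfR(\eta)\leq M\rho(\eta)}\sfp(\eta)\,\e^{c\rho(\eta)}<\infty .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q_n$ be the number of pairs $(k,l)\in\{0,\dots,n\}^2$ with $S_k=S_l$. For
$d\geq2$ and $k\geq1$, one has $P(S_k=0)\lesssim1/k$ (see
\cite[Chapter~2]{LL}). So $Q_n$ has mean $\lesssim n\log n$ for $n\geq2$. By the
Cauchy--Schwarz inequality, $(n+1)^2\leq R_nQ_n$. Markov's inequality then gives
\begin{equation}\label{eq:CS}
P(R_n\leq r)\lesssim\frac{r\log n}{n}\qquad(n\geq2).
\end{equation}

1. Let $m\df\lceil n_0r^2\rceil$. If the constant $n_0$ is large, then
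\eqref{eq:CS} gives $P(R_m\leq r)\leq P(R_m\leq\sqrt m)\leq1/2$. Consecutive
blocks of $m$ steps are independent, so $P(R_n\leq r)\leq2^{-\lfloor n/m\rfloor}$.
This proves \eqref{eq:confine}, and \eqref{eq:summable} follows by summation.

2. We may assume that $M\geq1$. Let $t_k$ be the first time at which the first
coordinate of $S$ equals $k$; it is almost surely finite. Along a path with
$\rho=k\geq1$, some coordinate reaches $k$ or $-k$. By symmetry, the strong
Markov property at $t_k$, and \eqref{eq:summable},
\[
\sum_{\eta:\ \rho(\eta)=k,\ \sfR(\eta)\leq Mk}\sfp(\eta)
\leq2d\sum_{n\geq0}P(t_k\leq n,\ R_n\leq Mk)
\lesssim k^2\,P(R_{t_k}\leq Mk).
\]
It remains to show that the last probability decays exponentially in $k$.

Let $L$ be a large integer. For $0\leq j<\lfloor k/(2L)\rfloor$, say that trial
$j$ \emph{succeeds} if, during the $\lfloor L^{3/2}\rfloor$ steps which follow
$t_{2jL}$, the walk stays in the slab $\{x:|x_1-2jL|<L\}$ and visits more than
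$8ML$ distinct sites. The outcome is determined by the increments between
$t_{2jL}$ and $t_{2(j+1)L}$, so the trials are independent and identically
distributed. By Kolmogorov's inequality and \eqref{eq:CS}, a trial fails with
probability $\lesssim L^{-1/2}\log L$. Fix $L$ so that this probability is at
most $1/2$.

Successful trials take place before time $t_k$, and in disjoint slabs. Hence
$R_{t_k}\leq Mk$ leaves room for at most $k/(8L)$ successes among the
$\lfloor k/(2L)\rfloor$ trials, which is asymptotically one quarter of them. By
Hoeffding's inequality, this has probability $\lesssim\e^{-c'k}$ for some
$c'>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
Michael Aizenman and Charles M. Newman.
\newblock Tree graph inequalities and critical behavior in percolation models.
\newblock \emph{J. Stat. Phys.}, 36:107--143, 1984.

\bibitem{Anscombe}
Francis J. Anscombe.
\newblock Large-sample theory of sequential estimation.
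\newblock \emph{Proc. Cambridge Philos. Soc.}, 48:600--607, 1952.

\bibitem{AK}
Yacine Aoun and Kamil Khettabi.
\newblock Non-perturbative finite connectivities in supercritical Bernoulli
percolation on $\mathbb Z^d$ with $d\geq3$.
\newblock arXiv:2610.08682, 2026.

\bibitem{CC}
Jennifer T. Chayes and Lincoln Chayes.
\newblock Ornstein--Zernike behavior for self-avoiding walks at all noncritical
temperatures.
\newblock \emph{Comm. Math. Phys.}, 105:221--238, 1986.

\bibitem{DM}
Lucas D'Alimonte and Ioan Manolescu.
\newblock Near-critical Ornstein--Zernike theory for the planar random-cluster
model.
\newblock arXiv:2510.13648, 2025.

\bibitem{EFP}
Paul Erd\H{o}s, William Feller and Harry Pollard.
\newblock A property of power series with positive coefficients.
\newblock \emph{Bull. Amer. Math. Soc.}, 55:201--204, 1949.

\bibitem{Flury07}
Markus Flury.
\newblock Large deviations and phase transition for random walks in random
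nonnegative potentials.
\newblock \emph{Stochastic Process. Appl.}, 117:596--612, 2007.

\bibitem{Flury08}
Markus Flury.
\newblock Coincidence of Lyapunov exponents for random walks in weak random
potentials.
\newblock \emph{Ann. Probab.}, 36:1528--1583, 2008.

\bibitem{FH}
Alexander Fribergh and Alan Hammond.
\newblock Mass gap for finite connections in supercritical percolation.
\newblock arXiv:2611.31981, 2026.

\bibitem{Ioffe}
Dmitry Ioffe.
\newblock Multidimensional random polymers: a renewal approach.
\newblock Lecture notes, arXiv:1412.0229, 2014.

\bibitem{IV08}
Dmitry Ioffe and Yvan Velenik.
\newblock Ballistic phase of self-interacting random walks.
\newblock In \emph{Analysis and stochastics of growth processes and interface
models}, pages 55--79. Oxford Univ. Press, 2008.

\bibitem{IV12}
Dmitry Ioffe and Yvan Velenik.
\newblock Self-attractive random walks: the case of critical drifts.
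\newblock \emph{Comm. Math. Phys.}, 313:209--235, 2012; arXiv:1104.4615.

\bibitem{Kesten}
Harry Kesten.
\newblock On the number of self-avoiding walks.
\newblock \emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{KM}
Elena Kosygina and Thomas Mountford.
\newblock Crossing velocities for an annealed random walk in a random potential.
\newblock \emph{Stochastic Process. Appl.}, 122:277--304, 2012.

\bibitem{LL}
Gregory F. Lawler and Vlada Limic.
\newblock \emph{Random walk: a modern introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{Zerner}
Martin P.~W. Zerner.
\newblock Directional decay of the Green's function for a random nonnegative
potential on $\mathbf Z^d$.
\newblock \emph{Ann. Appl. Probab.}, 8:246--280, 1998.

\bibitem{Zygouras}
Nikos Zygouras.
\newblock Lyapounov norms for random walks in low disorder and dimension greater
than three.
\newblock \emph{Probab. Theory Related Fields}, 143:615--642, 2009.

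\end{thebibliography}
\end{document}
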